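\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Trusting a Forecaster on Every Bet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a forecaster's advice on whether to take a bet is never worse, on average, than deciding without her. Is it then safe to follow her in every decision problem? Dorst, Levinstein, Salow, Husic, and Fitelson (2021) proved that it is when bets can depend on everything, including her own opinions. They left open the case in which payoffs depend only on the outcome she is forecasting. We show that the answer is then no whenever there are at least three outcomes. In fact, for every $k$, a forecaster can be safe on all menus of $k$ options and harmful on a menu of $k+1$. With many outcomes, following her can forfeit almost the entire range of payoffs. The number of options needed for such a loss is of order exactly $k$.
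\end{abstract}

\section{Introduction}

A forecast is typically issued once and then used for many decisions. If the forecaster is calibrated, none of her users has cause for concern. Acting on her probabilities is at least as good, on average, as acting on the prior \citep{Blackwell53,Good67}. But calibration is demanding. A forecaster who is merely too cautious fails it, even though everyone can profit from listening to her.

\citet{DDB21} propose a weaker standard, \emph{Total Trust}. It requires that whenever the forecaster estimates a quantity to be at least $t$, its true conditional expectation is at least $t$. Equivalently, letting her decide whether to take a bet never loses money on average. They compare this with \emph{Value}, which requires that letting her choose from any menu is at least as good as any fixed choice from that menu. Their central theorem is that the two standards coincide.

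That theorem is global. Bets may depend on every feature of the world, including the forecaster's own opinions. Yet experts are normally trusted about particular subjects. A farmer relies on a meteorologist about the weather, and his harvest does not otherwise depend on what she thinks. Dorst et al.\ therefore also define both standards relative to a \emph{question}, by admitting only payoffs that are determined by its answer. They leave open whether local Total Trust is equivalent to local Value. At stake is whether a forecaster can be certified for all uses by checking yes-or-no decisions alone.

This paper shows that she cannot. \autoref{sec:example} gives a counterexample with three outcomes and six forecasts. One might hope to repair the equivalence by checking somewhat larger menus, or to retain it as an approximation. Our two main results rule out both possibilities.

First, no menu size suffices. With any three or more outcomes and any $k\ge2$, there is a forecaster who is safe to follow on every menu of at most $k$ options and strictly harmful on some menu of $k+1$ options (\autoref{prop:hierarchy}). Hence two-outcome questions, for which the equivalence does hold, are the only exception.

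Second, the harm can be nearly total. Let payoffs lie in $[0,1]$. For every $k$ and $\epsilon$, there is a forecaster who is safe on every menu of $k$ options, and yet following her on some larger menu loses at least $1-\epsilon$ relative to ignoring her. For fixed $\epsilon$, that menu needs only $O(k)$ options, and $\Omega(k)$ options are necessary (\autoref{prop:loss}). So safety on menus of a given size gives some protection on menus of comparable size and essentially none beyond them.

Both results stem from the way a menu pools forecasts. A user of a $k$-option menu sorts the forecasts into at most $k$ convex groups and acts identically within each group. If misleading forecasts are suitably interspersed among useful ones, no coarse sorting can isolate them, and the gains from the useful ones cover the losses. A richer menu can undo that pooling.

\paragraph{Related literature.}
The closest work is \citet{DDB21}, from which we take the definitions and the problem. It builds on \citepalias{Geanakoplos89} analysis of when non-partitional information is valuable. \citet{MorrisShin97} study when a non-Bayesian updater benefits from an experiment in all decision problems. \citet{Weatherson} shows that several results on deference fail on infinite state spaces. All our examples are finite. We know of no earlier resolution of the local problem.

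With two outcomes, every decision problem decomposes into threshold bets \citep{Schervish89}. Our two-outcome benchmark is a consequence of this known fact. With more outcomes there are many more extremal convex functions \citep{Johansen74}, and one-dimensional tests no longer determine the convex order; see \citet{Gueant26} for a recent account. Comparing experiments on problems with a bounded number of actions goes back to \citet{Blackwell53}. Those comparisons involve correct posteriors, for which information is never harmful. We instead need a mistaken forecaster who does worse than the prior. The rigidity argument behind \autoref{prop:hierarchy} adapts the classical idea that polytopes with triangular faces are indecomposable \citep{Shephard63}.

In machine learning, \citet{Zhao21} study calibration with respect to a bounded number of actions, and \citet{KPST23} study forecasts that give every user low regret against fixed actions. The latter show that guarantees for each outcome separately are insufficient when there are several outcomes. Our forecasters pass much stronger tests, as they are safe on every small menu, with arbitrary payoffs. Finally, the harm in \autoref{prop:loss} is an extreme form of the optimizer's curse of \citet{SmithWinkler06}.

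\defcitealias{Geanakoplos89}{Geanakoplos's (1989)}

\section{An Illustrative Example}\label{sec:example}

Three horses are equally likely to win a race. A forecaster learns the name $j$ of one of the two losers, chosen at random. With probability $3/5$ she understands the tip. She then reports $P^j$, which assigns $0$ to horse $j$ and $1/2$ to each of the others. With probability $2/5$ she mistakes it for mildly good news. She then reports $Q^j$, which assigns $3/8$ to horse $j$ and $5/16$ to each of the others.

\paragraph{Every bet is safe.}
A bet $X$ specifies a gain or loss for each winner. Let $\bar X$ be its prior mean, and let $y_j$ be its mean given that the tip names $j$. Write $G=\sum_j\max\{y_j,0\}$ and $L=\sum_j\max\{-y_j,0\}$, so that $G-L=3\bar X$.

The report $P^j$ values the bet correctly, at $y_j$. Taking the bet when these reports recommend it contributes $\frac35\cdot\frac13G=G/5$ to the expected gain. If no mistaken report recommends the bet, we are done.

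The report $Q^j$ values the bet at $(9\bar X-y_j)/8$. So suppose that $y_j\le9\bar X$ for some $j$. If $\bar X\ge0$, then $L\le G$. If $\bar X<0$, then $L\ge-y_j\ge-9\bar X=3(L-G)$. In either case $L\le3G/2$. The mistaken reports cost at most $\frac25\cdot\frac13L\le G/5$, and the expected gain is nonnegative.

Any choice between two options amounts to a bet on their difference. Hence following the forecaster is at least as good as either option, on every two-option menu.

\paragraph{Picking the winner is not.}
Now suppose that we must back one horse. After $P^j$ we back one of the other two and win half the time. After $Q^j$ we back horse $j$ and lose for sure. We therefore win with probability $3/10$. Ignoring the forecaster would have given $1/3$.

\paragraph{What changed?}
Consider a bet on horse 1 at odds slightly worse than fair. It is recommended by the mistaken report $Q^1$, but also by the correct reports $P^2$ and $P^3$. Pooled together, these reports are good news about horse 1. When all three horses are on the menu, $P^2$ and $P^3$ each leave two equally attractive choices. Their gains are then shared across horses, whereas each mistaken report still does its full damage.

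\section{A Model of Deference to a Forecaster}\label{sec:model}

\subsection{Model Primitives}

\paragraph{Outcomes and forecasts.}
There is a finite set $\Omega$ of outcomes. A \emph{forecaster} is a finitely supported joint distribution of an outcome $\omega\in\Omega$ and a forecast $P\in\Delta(\Omega)$. We write $\E$ for expectation under this joint distribution and $\mu$ for the prior, i.e., the distribution of $\omega$. For $u\in\R^\Omega$, the forecaster's estimate of $u$ is $\E_Pu:=\sum_\omega P(\omega)u(\omega)$.

\paragraph{Menus and losses.}
A \emph{menu} is a nonempty finite set $A\subset\R^\Omega$ of options. A strategy $s$ \emph{follows the forecaster} if it assigns to each forecast $P$ an option $s_P\in\arg\max_{u\in A}\E_Pu$. Its \emph{loss} is
\[
\max_{u\in A}\E[u(\omega)]-\E[s_P(\omega)].
\]

\paragraph{Standards of deference.}
For $k\ge2$, a forecaster is \emph{$k$-valuable} if, on every menu of at most $k$ options, every strategy that follows her has loss at most zero. She is \emph{valuable} if she is $k$-valuable for all $k$. She satisfies \emph{Total Trust} if
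\[
\E[X(\omega)\mid\E_PX\ge t]\ge t
\]
for all $X\in\R^\Omega$ and $t\in\R$ such that the conditioning event has positive probability.

\subsection{Discussion of the Model}

\paragraph{Probability frames.}
\citet{DDB21} work with a finite set of worlds, a probability function over worlds held by the deferring agent, and a probability function held by the expert at each world. A question is a partition of the worlds. The local versions of Total Trust and Value admit only variables and options that are constant on each of its cells.

Every forecaster in our sense gives such a model. Let the worlds be the pairs $(P,\omega)$, with $P$ a possible forecast, and let the deferring agent hold the joint distribution. At world $(P,\omega)$, let the expert assign probability $P(\omega')$ to each world $(P,\omega')$. Let the question be which outcome occurs. Two worlds carry the same expert opinion exactly when they have the same forecast, so the local notions coincide with ours.

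There is no conflict with the global theorem. In \autoref{sec:example}, the expert would accept a bet at favorable odds on horse 1 that is called off unless her report is $Q^1$. That bet can only lose. But its payoff depends on her report, so it is not a bet about the race.

\paragraph{Ties.}
Our counterexamples do not exploit tie-breaking. The forecasters are safe on small menus under \emph{every} way of breaking ties, and harmful on the larger menu under every way of breaking ties.

\subsection{Two Outcomes}

The following benchmark records the positive results.

\begin{proposition}\label{prop:binary}
Every $2$-valuable forecaster satisfies Total Trust. If $|\Omega|=2$, then every forecaster who satisfies Total Trust is valuable.
\end{proposition}

With two outcomes, forecasts lie on a line, and a menu divides the line into intervals. Moving from one interval to the next is a bet, and the payoff from the menu is the sum of these bets. All proofs are in the Appendix.

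\section{Three or More Outcomes}\label{sec:analysis}

\subsection{No Menu Size Suffices}

\begin{proposition}\label{prop:hierarchy}
Let $|\Omega|\ge3$ and $k\ge2$. There is a $k$-valuable forecaster and a menu of $k+1$ options on which every strategy that follows her has strictly positive loss.
\end{proposition}

Combining the two propositions settles the local problem.

\begin{corollary}
Total Trust is equivalent to being valuable if and only if $|\Omega|\le2$. If $|\Omega|\ge3$, the classes of $k$-valuable forecasters are strictly decreasing in $k$.
\end{corollary}

For the intuition, picture $k+1$ clusters of forecasts, all close to the prior. The cluster to which a forecast belongs says nothing about the outcome. Its position \emph{within} the cluster is informative, and much more so than the forecaster's timid reports suggest.

A menu with one option per cluster makes the user respond only to noise, which is costly. By contrast, a menu that divides some cluster lets the user benefit from real information, and this benefit outweighs the cost of the noise. The key step is to arrange the clusters so that a menu of $k$ options must either divide a cluster or always lead to the same choice. Pooling any two whole clusters will force all of them to be pooled.

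\subsection{How Large Can the Loss Be?}

The losses so far may be small. To measure how much protection $k$-valuability provides, we now restrict payoffs to $[0,1]$. The largest conceivable loss is then $1$.

\begin{proposition}\label{prop:loss}
Let $k\ge2$.
\begin{enumerate}
\item\label{part:upper} Suppose that the forecaster is $k$-valuable. On any menu of $n\ge k$ options with payoffs in $[0,1]$, every strategy that follows her has loss at most $1-\frac{k-1}{n-1}$.
\item\label{part:lower} There is an absolute constant $C$ for which the following holds. For every $\epsilon\in(0,1)$, there is a $k$-valuable forecaster with at most $Ck/\epsilon^6$ outcomes, and a menu of at most $Ck/\epsilon^5$ options with payoffs in $\{0,1\}$, on which every strategy that follows her has loss at least $1-\epsilon$.
\end{enumerate}
\end{proposition}

Thus, for any fixed $\epsilon$, the smallest menu on which some $k$-valuable forecaster can lose $1-\epsilon$ has $\Theta(k)$ options. Taking $k=2$, Total Trust alone gives no bound on the loss other than the trivial one.

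Part~\ref{part:upper} holds because a random submenu of $k$ options sometimes contains the forecaster's favorite. Since she is safe on every such submenu, her favorite cannot always be disastrous.

For part~\ref{part:lower}, we use $n$ options that each succeed with high probability. Occasionally the forecaster reports the true outcome. Otherwise she singles out an option that will fail and gives it the highest estimate, while adding bounded noise to all her estimates. A user who compares all $n$ options is led to the failure every time.

A user with only $k$ options, however, responds to a projection of the forecast onto fewer than $k$ dimensions. The mistake points in one of $n$ orthogonal directions. When $n$ is large relative to $k$, the projection typically retains little of it, and the noise hides what remains. The occasional true report then suffices to compensate. Some care is needed because the user's options are arbitrary and may involve very large losses on rare outcomes. The proof therefore bounds the damage by a small multiple of the value of perfect information on the same menu.

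\section{Conclusion}

Relative to a question with at least three answers, trusting an expert on every bet does not justify letting her make every decision. Nor does trusting her on all menus of any bounded size. We end with one implication and one limitation.

\subsection{Scoring Rules}

Our forecasters can also be less accurate than the prior. Take a menu on which following the forecaster has positive loss, and choose an optimal option $s_P$ for every $P\in\Delta(\Omega)$. Let $e_\omega$ be the point mass on $\omega$. For $\delta>0$, the score $s_P(\omega)-\delta\,|P-e_\omega|^2$ is strictly proper. When $\delta$ is small, the forecaster's expected score is below that of always reporting $\mu$. So no guarantee for menus of bounded size ensures an improvement under every strictly proper scoring rule.

\subsection{The Rate of Protection}

\autoref{prop:loss} identifies the dependence of the critical menu size on $k$, but not on $\epsilon$. The number of options needed for a loss of $1-\epsilon$ lies between order $k/\epsilon$ and order $k/\epsilon^5$. We have not determined the correct exponent.

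\newpage
\appendix
\begin{center}\LARGE\textbf{Appendix}\end{center}

\section{Proofs}

\subsection{Proof for \autoref{sec:model}}

\begin{proof}[Proof of \autoref{prop:binary}]
For the first claim, consider the menu $\{X-t,0\}$ and the strategy that chooses $X-t$ exactly when $\E_PX\ge t$. A $2$-valuable forecaster has $\E[(X-t)\ind\{\E_PX\ge t\}]\ge0$, which is Total Trust.

Now let $|\Omega|=2$, identify forecasts with points of $[0,1]$, and assume Total Trust. We first check $2$-valuability. If $X\ne0$ is the difference between two options, at most one forecast has $\E_PX=0$. So a strategy that follows the forecaster takes the bet $X$ either on $\{\E_PX\ge0\}$ or on $\{\E_PX>0\}$. As there are finitely many forecasts, the latter event equals $\{\E_PX\ge t\}$ for small $t>0$. In both cases Total Trust makes the expected gain nonnegative. Applying this to $X$ and $-X$ gives $2$-valuability.

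Next take any menu and any strategy $s$ that follows the forecaster. Discard options that are optimal at no belief. The remaining options $u_1,\dots,u_m$ have distinct slopes as affine functions on $[0,1]$; label them in increasing order of slope. Let $u_{j^*}$ be optimal at the prior, and write $s_P=u_{j(P)}$.

If $j(P)>j$, then $\E_Pu_{j+1}\ge\E_Pu_j$. This is immediate when $j(P)=j+1$. When $j(P)>j+1$, the forecast $P$ lies weakly to the right of any belief at which $u_{j+1}$ is optimal, and $u_{j+1}-u_j$ is increasing. Symmetrically, $j(P)\le j$ implies $\E_Pu_j\ge\E_Pu_{j+1}$. Thus choosing $u_{j+1}$ exactly when $j(P)>j$ follows the forecaster on the menu $\{u_j,u_{j+1}\}$. Every term in
\[
s_P-u_{j^*}=\sum_{j\ge j^*}(u_{j+1}-u_j)\ind\{j(P)>j\}+\sum_{j<j^*}(u_j-u_{j+1})\ind\{j(P)\le j\}
\]
therefore has nonnegative expectation.
\end{proof}

\subsection{Proofs for \autoref{sec:analysis}}

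The first lemma supplies the clusters for \autoref{prop:hierarchy}. It says that $k+1$ options can separate them, but that giving two clusters the same option forces all clusters to share it.

\begin{lemma}\label{lem:clusters}
For every $k\ge2$ there are disjoint finite sets $Z_0,\dots,Z_k\subset\R^2$, each affinely spanning $\R^2$, with the following properties.
\begin{enumerate}
\item\label{part:separate} There are affine functions $\ell_0,\dots,\ell_k$ such that $\ell_j>\ell_i$ on $Z_j$ whenever $i\ne j$.
\item\label{part:rigid} Let $f_0,\dots,f_k$ be affine functions such that $f_j\ge f_i$ on $Z_j$ for all $i,j$. If two of them coincide, then all of them coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_0=0$ and $\ell_j(x,y)=y+2jx-j^2$ for $1\le j\le k$. Put $M=(k+1)^2$, and let $C_j$ be the part of the rectangle $[\frac12,k+\frac12]\times[-M,M]$ on which $\ell_j$ is the largest of these functions. The function $\psi(x):=\min_{1\le j\le k}(j^2-2jx)$ is concave, has kinks at $\frac32,\dots,k-\frac12$, and satisfies $|\psi|<M$ on $[\frac12,k+\frac12]$. The polygon $C_0$ is the part of the rectangle below the graph of $\psi$. For $j\ge1$, the polygon $C_j$ is the part above the graph with $|x-j|\le\frac12$.

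We claim that for every $S\subset\{0,\dots,k\}$ with $2\le|S|\le k$,
\begin{equation}\label{eq:spread}
\conv\Big(\bigcup_{j\in S}C_j\Big)\text{ meets the interior of }C_l\text{ for some }l\notin S.
\end{equation}
If $0\notin S$, take $i<j$ in $S$. The midpoint of $(i,\psi(i))\in C_i$ and $(j,\psi(j))\in C_j$ lies strictly below the graph of $\psi$, and so is interior to $C_0$. If $0\in S$, take $j\ge1$ in $S$ and $l\ge1$ outside $S$. Consider the segment from $(l,\psi(l))\in C_0$ to $(j,M)\in C_j$. The function $\ell_l$ is zero at the first endpoint and equals $M+2lj-l^2>0$ at the second. So the segment immediately enters the interior of $C_l$.

Shrink each $C_j$ toward one of its interior points by a common factor slightly below one. Each of the finitely many conditions \eqref{eq:spread} continues to hold for the shrunken polygons. Let $Z_j$ be the vertex set of the shrunken $C_j$. It lies in the interior of the original $C_j$, which gives disjointness and part~\ref{part:separate}.

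For part~\ref{part:rigid}, suppose that $f$ appears at least twice among $f_0,\dots,f_k$, and let $S=\{j:f_j=f\}$. If $|S|\le k$, then \eqref{eq:spread} gives an $l\notin S$ and a point $p\in\conv(\bigcup_{j\in S}Z_j)$ interior to $\conv Z_l$. The affine function $f_l-f$ is nonnegative on $\conv Z_l$ and nonpositive at $p$. It is therefore identically zero, contradicting $l\notin S$.
\end{proof}

\begin{proof}[Proof of \autoref{prop:hierarchy}]
It suffices to treat $|\Omega|=3$. For larger $\Omega$, group the outcomes into three blocks and make both the truth and the forecasts uniform within each block. Replacing every option by its block averages then changes no estimate and no expected payoff.

\medskip\noindent\emph{The forecaster.}
Let $\mu$ be uniform, and identify $\R^2$ isometrically with $H=\{x\in\R^3:\sum_ix_i=0\}$. Take the sets from \autoref{lem:clusters} and let $Z$ be their union. After translating and rescaling, we may assume that $0\in Z_0$ and that $|z|\le1/6$ for all $z\in Z$. For $z\in Z_j$, let $c(z)$ be the average of the points in $Z_j$.

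Draw $z$ uniformly from $Z$, and then draw $\omega$ from $\mu+z-c(z)$. The forecaster reports $\mu+\eta z$, where $\eta\in(0,1]$ is chosen below. Conditional on each event $\{z\in Z_j\}$, the outcome has distribution $\mu$. In particular, $\mu$ is the prior.

\medskip\noindent\emph{A harmful menu.}
Options correspond one-to-one to affine functions of the belief. For $j=0,\dots,k$, let $u^j$ be the option with $\E_{\mu+x}u^j=\ell_j(x/\eta)$. When $z\in Z_j$, the unique optimal option is $u^j$. Following the forecaster therefore yields $\sum_j\ell_j(0)|Z_j|/|Z|$. Since $0\in Z_0$, we have $\ell_j(0)<\ell_0(0)$ for $j\ge1$. So this payoff is strictly below $\ell_0(0)=\E[u^0(\omega)]$.

\medskip\noindent\emph{An inequality.}
Call a family of affine functions $h_z=\alpha_z+\langle g_z,\cdot\rangle$ on $H$, indexed by $z\in Z$, \emph{admissible} if it has at most $k$ distinct members and $h_z(z)\ge h_{z'}(z)$ for all $z,z'\in Z$. Define
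\[
\Gamma:=\frac1{|Z|}\sum_{z\in Z}\langle g_z,z-c(z)\rangle,\qquad D:=\max_{z\in Z}|g_z-g_0|.
\]
We claim that there is a $\gamma>0$, depending only on $k$ and the clusters, such that
\begin{equation}\label{eq:gain}
\Gamma\ge\gamma D\quad\text{for every admissible family.}
\end{equation}
Summing over unordered pairs within each cluster,
\[
\Gamma=\frac1{|Z|}\sum_{j=0}^k\frac1{|Z_j|}\sum_{\{z,z'\}\subset Z_j}\Big([h_z(z)-h_{z'}(z)]+[h_{z'}(z')-h_z(z')]\Big).
\]
Every bracket is nonnegative, so $\Gamma\ge0$.

Suppose that $\Gamma=0$. Then $h_z(z')=h_{z'}(z')$ for all $z,z'$ in the same cluster. Hence the functions $h_z$ with $z\in Z_j$ all agree on $Z_j$, and so equal a single affine function $f_j$. Two of $f_0,\dots,f_k$ must coincide. By \autoref{lem:clusters} they all do, and $D=0$.

Now subtracting $h_0$ from every member preserves admissibility, $\Gamma$ and $D$. Multiplying the family by a positive constant scales both $\Gamma$ and $D$. So it is enough to consider families with $h_0=0$ and $D=1$. For these, admissibility gives $-|z|\le\alpha_z\le0$. They thus form a compact set, on which $\Gamma$ is continuous and strictly positive. This proves \eqref{eq:gain}.

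\medskip\noindent\emph{Small menus are safe.}
Set $\eta=\min\{\gamma,1\}$. Take a menu of at most $k$ options and a strategy that follows the forecaster. Write the option chosen at $z$ as a constant $b_z$ plus a vector $g_z\in H$, so that its expectation under $\mu+x$ is $b_z+\langle g_z,x\rangle$. The family $h_z=b_z/\eta+\langle g_z,\cdot\rangle$ is admissible.

The forecast at $z=0$ is the prior, so $b_0$ is the best payoff from a fixed option. Optimality at $z$ gives $b_z-b_0\ge\eta\langle g_0-g_z,z\rangle\ge-\eta D$. The strategy's expected payoff is therefore
\[
\frac1{|Z|}\sum_{z\in Z}b_z+\Gamma\;\ge\;b_0-\eta D+\gamma D\;\ge\;b_0.\qedhere
\]
\end{proof}

The next lemma describes the noise used for \autoref{prop:loss}. The noise is bounded, yet small translations barely change its distribution. The first part is a standard Fisher-information estimate.

\begin{lemma}\label{lem:noise}
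Let $\xi\in\R^d$ have independent coordinates, each with density $\cos^2(\pi t/2)$ on $[-1,1]$, and let $p$ be its density.
\begin{enumerate}
\item\label{part:shift} For every $v\in\R^d$, we have $\int|p(x-v)-p(x)|\,\mathrm dx\le\pi|v|$.
\item\label{part:slab} The probability that $\xi$ is within distance $\tau$ of any given hyperplane is at most $2\tau\sqrt d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w=\sqrt p$ equals $\prod_j\cos(\pi x_j/2)$ on the cube and zero elsewhere. It is Lipschitz, with $\int(\partial_jw)^2=\pi^2/4$ and $\int\partial_iw\,\partial_jw=0$ for $i\ne j$. Hence $\|w(\cdot-v)-w\|_2\le\|\partial_vw\|_2=\pi|v|/2$. Since $\|w(\cdot-v)+w\|_2\le2$, part~\ref{part:shift} follows from Cauchy--Schwarz.

For part~\ref{part:slab}, some coordinate of the hyperplane's unit normal has absolute value at least $1/\sqrt d$. Conditional on the other coordinates of $\xi$, the corresponding coordinate must lie in an interval of length at most $2\tau\sqrt d$. Its density is at most one.
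\end{proof}

\begin{proof}[Proof of \autoref{prop:loss}, part~\ref{part:upper}]
Let $s$ follow the forecaster and have expected payoff $V$. Let $u^*$ be a best fixed option, with expected payoff $V^*$. Form a submenu $B$ from $u^*$ and $k-1$ of the other $n-1$ options, chosen uniformly at random. On $B$, choose $s_P$ when it is available, and otherwise any option optimal under $P$. This strategy follows the forecaster, so it earns at least $V^*$ for each $B$.

For each $P$, the option $s_P$ is available with probability at least $\beta:=(k-1)/(n-1)$. As payoffs are at most one, averaging over $B$ gives $V^*\le\beta V+1-\beta$. Hence $V^*-V\le(1-\beta)(1-V)\le1-\beta$.
\end{proof}

\begin{proof}[Proof of \autoref{prop:loss}, part~\ref{part:lower}]
By Bertrand's postulate there is a prime $q\in[2/\epsilon,4/\epsilon]$. Let $r$ be the least integer for which
\begin{equation}\label{eq:n}
n:=\frac{q^r-1}{q-1}\;\ge\;N:=k\Big(\frac{72\pi q}{\epsilon}\Big)^2.
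\end{equation}
Then $r\ge2$ and $n\le2qN$. Let $\Omega=\mathbb F_q^r$, with the uniform prior. We have $n=O(k/\epsilon^5)$ and $|\Omega|\le qn=O(k/\epsilon^6)$.

\medskip\noindent\emph{The forecaster.}
Let $T_1,\dots,T_n$ be the hyperplanes through the origin in $\Omega$. Each has probability $1/q$, and any two are independent events. Every outcome lies in at least $(q^{r-1}-1)/(q-1)\ge n/(2q)$ of them.

With $\sigma^2=\frac1q(1-\frac1q)$, the functions $\phi_i=(\frac1q-\ind_{T_i})/\sigma$ have mean zero and are orthonormal in $L^2(\mu)$. Extend them to an orthonormal basis $\phi_1,\dots,\phi_d$ of the mean-zero functions, where $d=|\Omega|-1$. For $z\in\R^d$, define
\[
P_z(\omega):=\mu(\omega)\Big(1+\eta\sum_{j=1}^dz_j\phi_j(\omega)\Big).
\]
Put $\theta=\epsilon/24$, and choose $\eta>0$ so small that $|P_z(\omega)/\mu(\omega)-1|\le\theta$ for all $\omega$ and all $z\in[-5,5]^d$. For such $z$, $P_z$ is a probability distribution. If $\hat u\in\R^d$ has coordinates $\hat u_j=\E[u\phi_j]$, then
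\begin{equation}\label{eq:estimate}
\E_{P_z}u=\E[u]+\eta\langle z,\hat u\rangle.
\end{equation}
Finally, choose $\tau\in(0,1/4]$ so small that $\rho:=k^2\tau\sqrt d$ satisfies $4q\rho\le\epsilon/24$.

Given $\omega$, the forecaster reports the point mass on $\omega$ with probability $\epsilon/2$. Otherwise she issues a \emph{noisy report}, generated as follows. Draw $I$ uniformly from $\{i:\omega\in T_i\}$, and draw $\xi$ independently as in \autoref{lem:noise}. Let $e_i$ denote the $i$th unit vector of $\R^d$. Round $z=\xi+3e_I$ to a point $\tilde z$ of a fixed cubic lattice, fine enough that $|\tilde z-z|\le\tau$, and report $P_{\tilde z}$. There are finitely many possible reports, and
\begin{equation}\label{eq:index}
\Pr(I=i\mid\omega)\le2q/n\quad\text{for all }i\text{ and }\omega.
\end{equation}

\medskip\noindent\emph{A harmful menu.}
Consider the options $u^i=1-\ind_{T_i}=1-\frac1q+\sigma\phi_i$ for $i\le n$. Each has expected payoff $1-1/q\ge1-\epsilon/2$. By \eqref{eq:estimate}, a noisy report ranks them according to $\tilde z_i$. Since $\tilde z_I\ge7/4$ and $\tilde z_i\le5/4$ for $i\ne I$, it uniquely recommends $u^I$, which pays zero. So following the forecaster earns at most $\epsilon/2$, and the loss is at least $1-\epsilon$.

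\medskip\noindent\emph{Small menus are safe.}
Fix a menu $A$ of at most $k$ options, with arbitrary real payoffs, and a strategy $s$ that follows the forecaster. Let $u^*$ be a best fixed option. For $u\in A$, put $X_u=u-u^*$, and let
\[
W:=\E\Big[\max_{u\in A}X_u(\omega)\Big]\ge0
\]
be the value of perfect information. Relative to $u^*$, true reports gain $W$ on average. We will show that noisy reports lose at most $\epsilon W/2$ on average. This suffices, because true reports have probability $\epsilon/2$.

\medskip\noindent\emph{Step 1: options that can be chosen have small stakes.}
Call $u$ \emph{live} if it is optimal under $P_z$ for some $z\in[-5,5]^d$. For such a $z$ we have $\E_{P_z}X_u\ge0$, and so $\E[X_u]\ge-\theta\,\E|X_u|$. Also $\E[\max\{X_u,0\}]\le W$. Therefore
\[
\E|X_u|=2\,\E[\max\{X_u,0\}]-\E[X_u]\le2W+\theta\,\E|X_u|.
\]
Since $\theta\le1/3$, every live option satisfies
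\begin{equation}\label{eq:stakes}
\E|X_u|\le3W\qquad\text{and}\qquad\E[X_u]\ge-3\theta W.
\end{equation}

\medskip\noindent\emph{Step 2: the choice is nearly independent of $I$.}
For $z\in\R^d$, let $a(z)$ be the option that maximizes the right side of \eqref{eq:estimate}, with ties broken by a fixed order. Let $\Pi$ be the orthogonal projection onto the span of $\{\hat X_u:u\in A\}$. It has rank less than $k$, and $a(z)$ depends only on $\Pi z$. Define
\[
\kappa_0(u):=\Pr(a(\xi)=u),\qquad\kappa_i(u):=\Pr(s_{P_{\tilde z}}=u\mid I=i).
\]
These probabilities are zero unless $u$ is live.

For any two distinct options, the set of $z$ at which they tie is a hyperplane or is empty. If $z$ is farther than $\tau$ from all these hyperplanes, then $a(z)$ is the unique optimal option under $P_{\tilde z}$. By \autoref{lem:noise}, part~\ref{part:slab}, this fails with probability at most $\rho$ given $I=i$. Moreover, $a(\xi+3e_i)=a(\xi+3\Pi e_i)$. Part~\ref{part:shift} of the lemma thus gives
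\[
\sum_{u\in A}|\kappa_i(u)-\kappa_0(u)|\le3\pi|\Pi e_i|+2\rho.
\]
Because $\sum_{i\le n}|\Pi e_i|^2\le\operatorname{rank}\Pi\le k$, the average of $|\Pi e_i|$ over $i\le n$ is at most $\sqrt{k/n}$. Set
\[
\delta_u:=\frac{2q}n\sum_{i=1}^n|\kappa_i(u)-\kappa_0(u)|.
\]
By \eqref{eq:n} and the choice of $\tau$,
\begin{equation}\label{eq:delta}
\sum_{u\in A}\delta_u\le6\pi q\sqrt{k/n}+4q\rho\le\frac\epsilon{12}+\frac\epsilon{24}=\frac\epsilon8.
\end{equation}

\medskip\noindent\emph{Step 3: the loss from noisy reports.}
Given $\omega$, a noisy report leads to option $u$ with probability $\sum_i\Pr(I=i\mid\omega)\kappa_i(u)$. By \eqref{eq:index}, this differs from $\kappa_0(u)$ by at most $\delta_u$, for every $\omega$. Using \eqref{eq:stakes} and \eqref{eq:delta}, the expected gain over $u^*$ from a noisy report is at least
\[
\sum_{u\text{ live}}\Big(\kappa_0(u)\,\E[X_u]-\delta_u\,\E|X_u|\Big)\;\ge\;-3W\Big(\theta+\frac\epsilon8\Big)\;=\;-\frac{\epsilon W}2.
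\]
Hence the forecaster is $k$-valuable.
\end{proof}

\end{document}
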